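\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fF}{\mathcal{F}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\de}{\delta}
\newcommand{\al}{\alpha}
\newcommand{\ph}{\varphi}
\newcommand{\tu}{\tilde u}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Var}{\operatorname{Var}}

\title{Triviality of the Allen-Cahn equation with L\'evy white noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the Allen-Cahn equation driven by mollified L\'evy space-time white noise
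forgets the jumps of the noise when the mollification is removed. This holds in every
dimension, and also after mass renormalization. For symmetric $\al$-stable noise without
renormalization we identify the limit. In dimension $d\ge3$ it undergoes a transition at
$\al=d/(d-1)$.
\end{abstract}

\section{Introduction}

Bistable reaction-diffusion equations with random forcing serve as conceptual models of phase
separation and of abrupt climate change. For heavy-tailed forcing, Debussche, H\"ogele and
Imkeller \cite{DHI11}, building on \cite{IP06}, analyze the cubic equation by cutting the
noise into rare large jumps and a remainder. The remainder hardly moves the solution, and
after each large jump the deterministic flow has time to relax. Their noise takes values in a
function space. The canonical noise without spatial correlations, L\'evy space-time white
noise, jumps instead by Dirac masses.

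Heat equations driven by this noise have been studied since the 1990s for Lipschitz or linear
coefficients (see \cite{SLB98}, \cite{PZ07}, \cite{Ch17}, \cite{BCL23}). Polynomial drifts
are treated in \cite{BHR18} under conditions that tie their growth to the roughness of the
noise. The cubic equation, known as the Allen-Cahn, Chafee-Infante or dynamical $\Phi^4$
equation, lies outside this theory, since in no dimension is the cube of the heat kernel
integrable in space-time. For Gaussian noise a similar obstruction in dimensions two and
three is overcome by renormalization \cite{DPD03}, \cite{Ha14}. Non-Gaussian noises have been
included in central limit scalings, where the noise itself becomes Gaussian \cite{SX18}. To
our knowledge it has remained open whether mollification and renormalization yield a solution
driven by the jumps of a fixed L\'evy white noise. This article gives a negative answer.

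Let $u_\de$ be the solution on the $d$-dimensional torus with the noise mollified at scale
$\de$. We show that, for an arbitrary L\'evy measure, every limit point of $u_\de$ is
independent of the jump part of the noise. This remains true for diverging mass counterterms,
in a range that contains those of $\Phi^4_2$ and $\Phi^4_3$ and their analogues for
subcritical stable noise. We then determine the limits. For symmetric $\al$-stable noise and
no counterterm, $u_\de$ converges to the deterministic solution if $d\le2$ or $\al<d/(d-1)$.
For $d\ge 3$ an additional linear damping appears at $\al=d/(d-1)$, and above this value
$u_\de$ converges weakly to zero.

The Gaussian case is very different, since there the renormalized limit is a non-trivial
function of the noise. Without renormalization, convergence to zero was predicted in
\cite{RNT12} and proved in \cite{HRW12} for $d=2$. Our argument proves it for all $d\ge3$,
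where we know of no earlier proof. The three regimes above resemble those found in
\cite{HRW12} for vanishing noise intensity, and the extra damping is a relative of the
``strange term'' of \cite{CM82}.

The starting point of the proofs is the idea of \cite{DHI11}: we isolate the large jumps and
follow the deterministic relaxation after each of them. The threshold is now $\de^{d-1}$, and
the relaxation takes place on microscopic scales. That the cubic term absorbs a single
approximate Dirac mass in the absence of other forcing is a theorem of Brezis and Friedman
\cite{BF83}. Section 3 proves a version which is uniform in the remaining noise. A diverging
counterterm may amplify what is left of the jump, so in Section 4.1 we dominate this residue
by a monotone change of the noise whose effect on the law vanishes. Girsanov controls of this
type, and their combination with order preservation, are borrowed from the ergodic theory of
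SPDEs \cite{Ha02}, \cite{BS20}. Section 4.2 computes the cumulative effect of the jumps.

\section{Preliminaries and the main results}

Let $\TT^d=\RR^d/\ZZ^d$, $d\ge1$, and fix $T>0$. We write $\|\cdot\|_r$ for the norm of
$L^r(\TT^d)$, $P_t=e^{t\Delta}$, and $p_t$, $q_t$ for the heat kernels of $\TT^d$ and $\RR^d$.
Fix a smooth probability density $\rho$ supported in the unit ball, with $\rho\ge c_0$ on the
ball $B(0,c_0)$ for some $c_0\in(0,1)$. Put $\rho_\de=\de^{-d}\rho(\cdot/\de)$ for small
$\de>0$. Constants $c,C>0$ never depend on $\de$.

Let $\sigma\ge0$ and let $\nu$ be a measure on $\RR\setminus\{0\}$ with
$\int(z^2\wedge1)\,\nu(\dd z)<\infty$. Let $W$ be a cylindrical Wiener process on
$L^2(\TT^d)$. Let $N$ be an independent Poisson random measure on
$[0,T]\times\TT^d\times(\RR\setminus\{0\})$ with intensity $\Pi=\dd s\,\dd y\,\nu(\dd z)$.

\begin{defn}
The \textit{mollified L\'evy white noise} is the time derivative of
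\[
L_\de(t,x)=\sigma\,\rho_\de*W(t)(x)
+\int_{s\le t} z\,\rho_\de(x-y)\,\big(N-\ind_{\{|z|\le1\}}\Pi\big)(\dd s,\dd y,\dd z).
\]
For $u_0\in C(\TT^d)$ and constants $a=a_\de$, $b=b_\de$ we denote by $u=u_\de$ the solution of
\begin{equation}\label{eq}
\dd u=(\Delta u-u^3+a_\de u+b_\de)\,\dd t+\dd L_\de,\qquad u(0)=u_0 .
\end{equation}
We denote by $U_\de$ the solution with the same $u_0$, $a_\de$ and $\sigma W$, but with
$\nu=0$ and $b_\de=0$.
\end{defn}

\noindent The paths of $L_\de$ are c\`adl\`ag in $C^2(\TT^d)$. For any such path $L$, the
function $u-L$ solves a dissipative heat equation with bounded coefficients. Hence
(\ref{eq}) has a unique global mild solution. It depends continuously on $L$, and its
supremum grows at most linearly in $\sup_t\|L(t)\|_{C^2}$. The difference $e=u-u'$ of the
solutions driven by two paths $L$, $L'$ satisfies
\begin{equation}\label{diff}
\dd e=(\Delta e+ae-Qe)\,\dd t+\dd(L-L'),\qquad Q=u^2+uu'+u'^2,
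\end{equation}
where
\begin{equation}\label{Q}
\max\{\tfrac14e^2,\tfrac34u^2\}\le Q\le\tfrac32(u^2+u'^2).
\end{equation}
By the Feynman-Kac formula the propagator $G$ of $\Delta+a-Q$ obeys
\begin{equation}\label{G}
0\le G(t,s)\le e^{a_+(t-s)}P_{t-s},\qquad a_+=\max\{a,0\}.
\end{equation}

For a point $j=(s,y,z)$ and a functional $F$ of the noise, let $F^j$ be its value after $j$
has been added to $N$, and let $D_jF=F^j-F$. Thus $u^j$ receives the additional jump
$z\rho_\de(\cdot-y)$ at time $s$. Let $\fF_{s-}$ be generated by $N$ strictly before time $s$.

\begin{prop}[\cite{LP11}]\label{LP}
Square integrable functionals $F,F'$ of $N$ satisfy
\[
\operatorname{Cov}(F,F')=\int\EE\big[\EE[D_jF\,|\,\fF_{s-}]\;\EE[D_jF'\,|\,\fF_{s-}]\big]\,\Pi(\dd j).
\]
In particular $\Var F\le\int\EE[(D_jF)^2]\,\Pi(\dd j)$.
\end{prop}

Our first theorem places no restriction on $b_\de$. For the mass counterterm $a_\de$ it
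requires any one of the following three hypotheses.

\medskip
\noindent\textbf{(H.1) Bounded mass:} $\sup_\de a_\de<\infty$.

\medskip
\noindent\textbf{(H.2) Gaussian component:} $d\ge2$, $\sigma>0$, and $a_\de\le\de^{-\theta}$
for small $\de$, where
\[
0<\theta<\min\Big\{2,\frac{4(d-1)}{d+2}\Big\}.
\]

\noindent\textbf{(H.3) Stable-like small jumps:} $d\ge2$, there is $\al\in(1,2)$ such that
$\nu((r,\infty))$ and $\nu((-\infty,-r))$ are at least $cr^{-\al}$ for small $r$, and
$a_\de\le\de^{-\theta}$ for small $\de$, where
\[
0<\theta<\min\Big\{2,\frac{2(d\al-d-1)}{\al+1}\Big\}.
\]

\begin{thm}\label{main}
Assume (H.1), (H.2) or (H.3). Suppose that along a sequence $\de\to0$ the finite-dimensional
distributions of $\langle u_\de(t),\ph\rangle$, $t\in[0,T]$, $\ph\in C^\infty(\TT^d)$, converge
jointly with $(W,N)$, with limit $(u,W,N)$. Then $N$ is independent of $(u,W)$. In particular
a limit in probability is a function of $W$ alone, and is deterministic if $\sigma=0$.
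\end{thm}

\noindent The next two theorems identify the limit, first with and then without
renormalization.

\begin{thm}\label{phi4}
Let $\sigma>0$ and $\int(|z|\wedge1)^\beta\,\nu(\dd z)<\infty$. Assume that either
\begin{itemize}
\item[i)] $d=2$, $\beta<2$, $\nu$ is symmetric, $|a_\de|=O(\log\frac1\de)$ and $b_\de=0$, or
\item[ii)] $d=3$, $\beta<3/4$, $|a_\de|=O(\de^{-1})$ and $b_\de=\int_{|z|\le1}z\,\nu(\dd z)$.
\end{itemize}
If $\langle U_\de(t),\ph\rangle$ converges in probability for every smooth $\ph$, then
$\langle u_\de(t),\ph\rangle$ converges in probability to the same limit.
\end{thm}

\noindent With the usual counterterms, which have exactly these sizes, the limit of $U_\de$
is the dynamical $\Phi^4_d$ model (see \cite{DPD03}, \cite{Ha14}, \cite{CC18}, \cite{MW17}).

For $d\ge3$ put $\al_*=d/(d-1)$. Let $\Phi_\zeta$ and $\Psi_\zeta$ be the bounded solutions on
$\RR^d$ of
\[
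\partial_\tau\Phi=\Delta\Phi-\Phi^3,\quad\Phi(0)=\zeta\rho,\qquad\qquad
\partial_\tau\Psi=\Delta\Psi-3\Phi^2\Psi,\quad\Psi(0)=1,
\]
and define
\[
\mu=3\al_*\int_0^\infty\zeta^{-\al_*-1}\int_0^\infty\!\!\int_{\RR^d}
\Phi_\zeta^2\,\Psi_\zeta\;\dd\eta\,\dd\tau\,\dd\zeta .
\]

\begin{thm}\label{limits}
Let $\nu$ be symmetric, $a_\de=a$ fixed, $b_\de=0$ and $t\in(0,T]$.
\begin{itemize}
\item[i)] If $d=1$, then $u_\de(t)$ converges in $L^1(\TT)$, in probability, to the solution of
$\dd u=(\Delta u-u^3+au)\,\dd t+\sigma\,\dd W$, $u(0)=u_0$.
\item[ii)] The same is true if $d=2$, $\sigma=0$ and
$\int_{|z|\le1}z^2\log\frac1{|z|}\,\nu(\dd z)<\infty$.
\item[iii)] Let $d\ge3$, $\sigma=0$ and $r^{\al_*}\nu(|z|>r)\to\kappa\in[0,\infty)$ as $r\to0$.
Then $0<\mu<\infty$, and $u_\de(t)$ converges in the same sense to the solution of
\begin{equation}\label{damped}
\partial_tu=\Delta u-u^3+(a-\kappa\mu)u,\qquad u(0)=u_0 .
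\end{equation}
\item[iv)] Let $d\ge3$, and suppose that $\sigma>0$ or $r^{\al_*}\nu(|z|>r)\to\infty$ as
$r\to0$. Then $\langle u_\de(t),\ph\rangle\to0$ in probability for every bounded $\ph$.
\end{itemize}
\end{thm}

For symmetric $\al$-stable noise there is thus a divergence to be renormalized only if
$d\ge3$ and $\al>\al_*$. The analogue of the Wick constant, $\Var u_\de(t,x)$, is then
$O(\de^{d-\al(d-1)})$ by (\ref{V3}) below. Hypothesis (H.3) admits counterterms of this
size, and even of a larger power, exactly when $\al<(d+2)/(d-1)$. This is the whole
subcritical range under parabolic scaling, and it contains all $\al<2$ if $d\le4$. We make no
claim about counterterms beyond (H.1)--(H.3), or about a coupling constant tending to zero.
We do not expect the exponent $3/4$ in Theorem \ref{phi4} to be optimal.

\section{The Small Deviation Caused by a Single Jump}

This section bounds the effect of one jump by a deterministic relaxation profile, whatever
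the rest of the noise does. We often use the microscopic variables
\begin{equation}\label{micro}
\tau=t/\de^2,\qquad\eta=x/\de,\qquad\zeta=z/\de^{d-1}.
\end{equation}
In these variables $\de u$ solves an equation of the form (\ref{eq}) with mass $a\de^2$,
jumps $\zeta\rho$ and Gaussian intensity $\sigma\de^{(4-d)/2}$.

\begin{lem}[Relaxation after a jump]\label{relax}
There are deterministic functions $w_z\ge0$, depending on $\de$, such that for every driving
path, every $j=(s,y,z)$ and $t\ge s$
\begin{equation}\label{Dj}
0\le\operatorname{sgn}(z)\,D_ju(t,x)\le e^{a_+(t-s)}\,w_z(t-s,x-y).
\end{equation}
They satisfy $\|w_z(t)\|_1\le|z|$ and
\begin{equation}\label{w}
w_z(t,x)\le C\min\{|z|,\;\de^{d-1}+\de^dt^{-1/2}\}\;p_{t+\de^2}(x).
\end{equation}
In every dimension, $\|w_z(t)\|_1\to0$ as $\de\to0$ for fixed $z$ and $t>0$.
\end{lem}

\begin{proof}
We may assume $z>0$. By (\ref{diff}) and (\ref{Q}), $e=D_ju$ is nonnegative and satisfies
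$\partial_te\le\Delta e+a_+e-e^3/4$ after time $s$. Let $\Theta$ solve
$\partial_\tau\Theta=\Delta\Theta-\Theta^3/4$ on $\RR^d$ with $\Theta(0)=\zeta\rho$, and set
\[
w_z(t,x)=\sum_{k\in\ZZ^d}\de^{-1}\Theta\big(t/\de^2,(x+k)/\de\big).
\]
A sum of nonnegative solutions is a supersolution, and the factor $e^{a_+t}\ge1$ accounts for
the linear term. The comparison principle gives (\ref{Dj}), and clearly
$\|w_z(t)\|_1\le z$.

Inequality (\ref{w}) follows from
\begin{equation}\label{Theta}
\Theta(\tau,\eta)\le C\min\{\zeta,1+\tau^{-1/2}\}\,q_{\tau+1}(\eta).
\end{equation}
The bound with $\zeta$ holds because $\rho\le Cq_1$. For the other one, comparison with the
ordinary differential equation gives $\Theta\le\sqrt{2/\tau}$. For a unit vector $n$, the
function $\sqrt8/(\eta\cdot n-1)$ is a stationary solution on $\{\eta\cdot n>1\}$, where
$\Theta(0)=0$. So $\Theta\le\sqrt8$ on $\{\eta\cdot n\ge2\}$. Comparison with the heat equation
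on this half-space yields
\[
\Theta(\tau,\eta)\le\sqrt8\,e^{-(|\eta|-2)^2/4\tau},\qquad|\eta|\ge2.
\]
Since $(|\eta|-2)^2/\tau+4\ge|\eta|^2/(\tau+1)$, we obtain (\ref{Theta}) for $\tau\le1$. It
extends to $\tau>1$ because $\Theta$ is a subsolution of the heat equation.

For $d\ge2$ the last assertion follows from (\ref{w}). For $d=1$ we have $\zeta=z$, and must
show that the decreasing mass $M(\tau)=\int\Theta\,\dd\eta$ tends to zero. Suppose
$M\ge2m_0>0$ for all $\tau$. By (\ref{Theta}) there is $R$ such that
$\{|\eta|\le R\sqrt{\tau+1}\}$ always carries mass at least $m_0$. H\"older's inequality gives
$-M'(\tau)=\frac14\int\Theta^3\ge c/(\tau+1)$, which is not integrable. This is a
contradiction.
\end{proof}

\noindent Define
\[
V_\de=\int\!\!\int_0^T\|w_z(t)\|_2^2\,\dd t\,\nu(\dd z),
\]
and let $\nu_\de$ be $\de^d$ times the image of $\nu$ under $z\mapsto\zeta$.

\begin{cor}\label{var}
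Assume (H.1) and let $\nu$ have bounded support. Then, uniformly in $t\le T$, $x$, $\ph$ and
$W$,
\begin{equation}\label{conc}
\Var\big(\langle u_\de(t),\ph\rangle\,\big|\,W\big)\le o(1)\,\|\ph\|_\infty^2,\qquad
\Var\big(u_\de(t,x)\,\big|\,W\big)\le CV_\de .
\end{equation}
Moreover $V_\de\to0$ if $d=1$, while
\begin{align}
V_\de&\le C\log\tfrac1\de\int(z^2\wedge\de^2)\,\nu(\dd z)&&\text{if }d=2,\label{V2}\\
V_\de&\le C\int\log(1+\zeta^2)\,\nu_\de(\dd\zeta)&&\text{if }d\ge3.\label{V3}
\end{align}
\end{cor}

\begin{proof}
The solution has moments of all orders, so Proposition \ref{LP} applies. With (\ref{Dj}) it
gives the second bound in (\ref{conc}). It bounds the first variance by
$C\|\ph\|_\infty^2\iint\|w_z(t)\|_1^2\,\dd t\,\nu(\dd z)$, which tends to zero by dominated
convergence. For $d=1$, dominated convergence also applies to $V_\de$, since
$\|w_z(t)\|_2^2\le C|z|(1+t^{-1/2})\|w_z(t)\|_1$.

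For $d=2$ we use $\|p_{t+\de^2}\|_2^2\le C/(t+\de^2)$ in (\ref{w}). The times $t\ge\de^2$
contribute at most $C(z^2\wedge\de^2)\log\frac1\de$. The times $t\le\de^2$ contribute at most
$C\de^2\log(1+z^2/\de^2)$, which is no larger in order since $z$ is bounded.

For $d\ge3$ let $\hat w_\zeta(\tau,\eta)=\de\,w_z(\de^2\tau,\de\eta)$, where $\tau\le T/\de^2$ and
$\de\eta\in[-\frac12,\frac12]^d$. On this cube $p_t\le q_t+C$, so
\begin{equation}\label{what}
V_\de=\int\hat w_\zeta^2\,\dd\tau\,\dd\eta\,\nu_\de(\dd\zeta),\qquad
\hat w_\zeta\le C\min\{|\zeta|,1+\tau^{-1/2}\}\,\big(q_{\tau+1}(\eta)+\de^d\big).
\end{equation}
We square and integrate in $(\tau,\eta)$. As $\int q_{\tau+1}^2\,\dd\eta=C(\tau+1)^{-d/2}$, the
term with $q_{\tau+1}$ gives at most $C\log(1+\zeta^2)$. The term with $\de^d$ gives at most
$C\de^{d-2}\log(1+\zeta^2)$.
\end{proof}

\noindent With probability arbitrarily close to one, $N$ has no jump above a large fixed size.
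In the proofs of Theorems \ref{phi4} and \ref{limits} we may and do therefore assume that $\nu$
has bounded support.

\section{Asymptotic behavior of the mollified solutions}

We first remove the large jumps, in the presence of counterterms. Then we turn to the
collective effect of the jumps of size about $\de^{d-1}$.

\subsection{Estimates of Large Jumps by Small Changes of the Noise}

If $a_\de$ diverges, the factor $e^{a_+t}$ in (\ref{Dj}) makes that estimate useless at
macroscopic times. We apply it only during a time $h\le1/a_+$. After that we let a slightly
raised noise overtake the residue of the jump.

\begin{lem}[Domination by a force]\label{force}
Let $\sigma>0$, $\de^2\le h\le1$, $a\le1/h$, and $j=(s,y,z)$ with $z>0$. For a sufficiently
large constant $C_1$ put
\[
g_j(t,x)=C_1\,\sigma^{-1}h^{-1}(z\wedge\de^{d-1})\,\ind_{[s+h,s+2h]}(t)\,p_{6h}(x-y).
\]
For an arbitrary driving path, let $u'$ be the solution with the additional force
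$\sigma\rho_\de*g_j$. Then $u^j(t)\le u'(t)$ for $t\notin[s,s+2h)$, and
$\|(u^j-u')_+(t)\|_1\le Cz$ for all $t$. Moreover
\begin{equation}\label{gj}
\|g_j\|^2_{L^2([0,T]\times\TT^d)}\le C(z\wedge\de^{d-1})^2\,h^{-1-d/2}.
\end{equation}
\end{lem}

\begin{proof}
Let $e=u^j-u'$, with propagator $G$, and $m=z\wedge\de^{d-1}$. Up to time $s+h$ we have
$e=D_ju$. By Lemma \ref{relax} and (\ref{G}), for $t'\in[s+h,s+2h]$,
\[
G(t',s+h)\,e(s+h)\le Cm\,p_{t'-s+\de^2}(\cdot-y)\le h\,\sigma\rho_\de*g_j(t').
\]
The last step uses that $p_r(x)\le Cp_{6h}(x')$ whenever $h\le r\le3h$ and $|x-x'|\le\de$.
Hence for $t\ge s+2h$
\[
e(t)=\int_{s+h}^{s+2h}G(t,t')\Big[h^{-1}G(t',s+h)\,e(s+h)-\sigma\rho_\de*g_j(t')\Big]\dd t'\le0.
\]
For earlier times use $e\le D_ju$ and (\ref{Dj}). Finally (\ref{gj}) follows from
$\|p_{6h}\|_2^2\le Ch^{-d/2}$.
\end{proof}

\noindent By the Cameron-Martin theorem and Pinsker's inequality, adding a deterministic
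force $\sigma\rho_\de*g$ changes the law of the solution by at most $\|g\|_{L^2}$ in total
variation. Without a Gaussian component we use additional small jumps instead.

\begin{lem}[Domination by additional jumps]\label{sprinkle}
Assume (H.3), and fix $j=(s,y,z)$ with $z>0$ and $t\in(s,T]$. On an extension of the
probability space there is a process $u'$ such that
$\EE\|(u^j-u')_+(t)\|_1\le C\de^{d-1}$ for small $\de$, and the total variation distance
between the laws of $u'$ and $u$ tends to zero.
\end{lem}

\begin{proof}
Put $A=\de^{-\theta}$ and $h=1/A$, so that $h\ge2\de^2$ for small $\de$. Define $n$ by
$n\,|B(0,c_0\de)|=2A$. Let $(t_i,y_i)$ be an independent Poisson process of intensity $n$ on
$[s+h,T]\times\TT^d$.

We construct $u'$ recursively, as the solution driven by $W$ and by the measure $N'$ obtained
from $N$ by adding points $(t_i,y_i,z_i)$. Write $e=(u^j-u')_+$ and
\[
r(t',y')=c_0^{-1}\de^d\sup_{B(y',c_0\de)}e(t'-).
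\]
Given the past, $z_i$ is drawn from the normalized restriction of $\nu$ to
$(r(t_i,y_i),\infty)$. If $r(t_i,y_i)=0$, no point is added. In either case $e(t_i)$ vanishes on
$B(y_i,c_0\de)$, and $e$ increases nowhere at time $t_i$.

\paragraph{Claim 1:} $\EE\|e(t')\|_1\le C\de^{d-1}$ for $t'\ge s+h/2$, and
$\int_{s+h/2}^T\EE\|e(t')\|_1\,\dd t'\le C\de^{d-1}/A$.

\medskip\noindent On $[s+h/2,s+h]$ this is Lemma \ref{relax}. Afterwards $\|e\|_1$ grows at rate
at most $A$ between the times $t_i$, by (\ref{G}). At $t_i$ it loses at least the mass in
$B(y_i,c_0\de)$, and these masses have compensator $2A\|e\|_1\,\dd t'$. Thus
\[
\EE\|e(t')\|_1+A\int_{s+h}^{t'}\EE\|e(t'')\|_1\,\dd t''\le\EE\|e(s+h)\|_1 .
\]

\paragraph{Claim 2:} For $t'\ge s+h$ we have $r\le C\de^d\sqrt A$ and
$\int r(t',y')\,\dd y'\le C\de^d\|e(t'-\de^2)\|_1$.

\medskip\noindent By (\ref{diff}) and (\ref{Q}), $e$ is dominated by the solution of
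$\dot x=Ax-x^3/4$ started from $+\infty$ at time $s$. This is at most $C\sqrt A$ from time
$s+h/2$ on. The second bound follows from $e(t'-)\le CP_{\de^2}e(t'-\de^2)$.

\medskip
It remains to compare the laws. We include $W$ in the initial $\sigma$-field. Then $N'$ has
compensator $(1+g)\Pi$ with the bounded predictable function
\[
g(t',y',z')=n\,\ind\{t'\ge s+h,\;z'>r>0\}\big/\nu((r,\infty)),\qquad r=r(t',y').
\]
Since $\int g\,\dd\Pi\le nT$, the stochastic exponential
$Z=\exp(\int g\,\dd\Pi-\int\log(1+g)\,\dd N')$ is bounded and has mean one. Under $Z\cdot\PP$
the compensator of $N'$ is $\Pi$, so that $(W,N')$ has the original law of $(W,N)$
(\cite{JS03}, Theorems III.3.17 and II.4.8). The relative entropy of $\PP$ with respect to
$Z\cdot\PP$ equals
\[
\EE\int\big((1+g)\log(1+g)-g\big)\dd\Pi\le\EE\int g^2\,\dd\Pi
\le Cn^2\,\EE\int_{s+h}^T\!\int r^\al\,\dd y'\dd t'.
\]
By Claims 1 and 2 this is at most
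\[
C(A\de^{-d})^2\,(\de^d\sqrt A)^{\al-1}\,\de^d\,\de^{d-1}A^{-1}
=C\de^{\,d\al-d-1-\theta(\al+1)/2},
\]
which tends to zero by (H.3). Pinsker's inequality concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $t$ and $\ph\ge0$, and let $F(u)=\arctan\langle u(t),\ph\rangle$. We first show that
\begin{equation}\label{one}
\EE|F(u^j)-F(u)|\to0\qquad\text{for every }j=(s,y,z)\text{ with }s\ne t.
\end{equation}
This is trivial for $s>t$, and under (H.1) it follows from Lemma \ref{relax}. Under (H.2) or
(H.3) we may assume $z>0$, after a change of all signs. There is then $u'$ whose law approaches
that of $u$ in total variation, and for which $\EE\|(u^j-u')_+(t)\|_1\to0$. Under (H.3) this is
Lemma \ref{sprinkle}. Under (H.2) it is Lemma \ref{force} with $h=\de^\theta$, because
$\|g_j\|_{L^2}^2\le C\de^{2d-2-\theta(d+2)/2}\to0$. As $u^j\ge u$,
\[
\EE|F(u^j)-F(u)|=\EE F(u^j)-\EE F(u)\le\EE F(u')-\EE F(u)+o(1)=o(1).
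\]

Now split $N$ into its restriction $N_B$ to the large jumps $B=\{|z|>r\}$, where $\Pi(B)>0$,
and the rest. Let $u^\circ$ be the solution with the points of $N_B$ deleted and the
compensator unchanged. Given $N(B)=k$, these points are independent with law $\Pi|_B/\Pi(B)$,
and we put them back one at a time. After $l$ steps the configuration has the law of $N$
conditioned on $N(B)=l$. So the next step changes $F$ in mean by at most
\[
\frac1{\PP(N(B)=l)\,\Pi(B)}\int_B\EE|F(u^j)-F(u)|\,\Pi(\dd j),
\]
which tends to zero by (\ref{one}). Hence $F(u)-F(u^\circ)\to0$ in probability.

The pair $(u^\circ,W)$ is independent of $N_B$. Applying the above to finitely many $(t,\ph)$,
we see that the limit $(u,W)$ is independent of $N_B$. Here we use that every test function is
a difference of nonnegative ones. Letting $r\to0$ gives the independence from $N$. A limit in
probability is moreover a function of $(\sigma W,N)$, so it is conditionally constant given
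$\sigma W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{phi4}]
Fix $\ph\ge0$ and let $F$ be as above. Let $U^g$ denote $U=U_\de$ with the additional force
$\sigma\rho_\de*g$. It suffices to find $g\ge0$, independent of $W$, such that
\begin{equation}\label{sand}
\EE\|g\|_{L^2}\to0,\qquad\langle u(t),\ph\rangle\le\langle U^g(t),\ph\rangle+o(1)
\quad\text{in probability.}
\end{equation}
Indeed $F(U^g)\ge F(U)$ and the difference of the means tends to zero. Hence
$(F(u)-F(U))_+\to0$ in probability. A change of all signs gives the opposite bound.

We begin with ii). Choose $\theta\in(1,2)$ with $2(2-\beta)>5\theta/2$, and put $h=\de^\theta$.
The jumps are absolutely summable, and $b_\de$ cancels their compensator. Let $g$ be the sum of
the $g_j$ over the points of $N$ with $z>0$. We delete the negative jumps, which raises the
solution. Then we replace the positive jumps by their forces, one at a time. Lemma
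\ref{force} gives
\[
\langle u(t),\ph\rangle\le\langle U^g(t),\ph\rangle+C\|\ph\|_\infty\int_{t-2h<s\le t}|z|\,\dd N .
\]
This is obtained first for finitely many jumps, and then for all by continuity in the driving
path. The last term tends to zero almost surely. With $m=|z|\wedge\de^2$, the second moment
formula for Poisson integrals and (\ref{gj}) yield
\[
\EE\|g\|_{L^2}^2\le C\Big(\int m\,\dd\nu\Big)^2+Ch^{-5/2}\int m^2\,\dd\nu
\le o(1)+C\de^{2(2-\beta)-5\theta/2}\to0.
\]

For i), let $\tu$ be the solution driven by the jump part alone, with $u_0=0$ and $a=b=0$. It
has mean zero by symmetry. By Corollary \ref{var} there is $\gamma>0$ with
$\EE\tu(t,x)^2\le\de^{8\gamma}$ for small $\de$. The process $v=u-\tu$ solves the equation of
$U$ with the additional force
\[
f=a\tu-3\tu v^2-3\tu^2v.
\]
Let $X(t)=\sigma\int_0^tP_{t-s}\,\rho_\de*\dd W(s)$. Its unmollified version is continuous
with values in every H\"older space of negative order. Hence $\sup|X|\le\de^{-\gamma/4}$ with
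probability tending to one. The equation for $v-X$ has the reaction term
\[
-v(v^2+3v\tu+3\tu^2)+a(v+\tu).
\]
Since $v^2+3v\tu+3\tu^2\ge|v|(|v|+|\tu|)/16$, this term has the sign of $-v$ when
$|v|\ge4\sqrt{|a|}$. The maximum principle gives
$|v|\le\|u_0\|_\infty+4\sqrt{|a|}+2\sup|X|$. Consequently $|v|\le\de^{-\gamma/2}$ and
$\int_0^T\|f(s)\|_1\,\dd s\le\de^{2\gamma}$ with probability tending to one.

Take $g\equiv\de^\gamma$ and $h=\de^{\gamma/3}$. Then
$(v-U^g)(t)=\int_0^tG(t,s)(f(s)-\sigma\de^\gamma)\,\dd s$, and for $s\le t-2h$
\[
G(t,s)f(s)=\frac1h\int_{s+h}^{s+2h}G(t,t')G(t',s)f(s)\,\dd t'
\le Ch^{-2}\|f(s)\|_1\int_0^tG(t,t')1\,\dd t'.
\]
As $Ch^{-2}\de^{2\gamma}\le\sigma\de^\gamma$ for small $\de$, the constant force outweighs the
contribution of all $s\le t-2h$. The remaining times contribute at most $C\de^{2\gamma}$ in
$L^1$. Since also $\EE\|\tu(t)\|_1\to0$, this proves (\ref{sand}).
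\end{proof}

\subsection{Asymptotic Equations in the Absence of Counterterms}

Throughout this subsection $\nu$ is symmetric with bounded support, $a$ is fixed and $b=0$.
We let $\tu$ be the solution with this $a$, driven by the jump part alone and started from
zero. Its law is symmetric, so $\EE\tu(t,x)^2\le CV_\de$ by Corollary \ref{var}. The following
three propositions prove Theorem \ref{limits}.

\begin{prop}[Low dimensions]
Parts i) and ii) of Theorem \ref{limits} hold.
\end{prop}

\begin{proof}
In both cases $V_\de\to0$. For $d=2$ this follows from (\ref{V2}) by dominated convergence,
since $(z^2\wedge\de^2)\log\frac1\de\le z^2\log\frac1{|z|}$ for $\de,|z|\le\frac12$.

In both cases $U=U_\de$ converges uniformly to the asserted limit. For $\sigma=0$ it equals
this limit. For $d=1$ the unmollified Gaussian stochastic convolution is continuous, so its
mollifications converge uniformly.

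The sum $\tu+U$ solves (\ref{eq}) with the additional force $3\tu^2U+3\tu U^2$. By (\ref{G}),
\[
\|(u-\tu-U)(t)\|_1\le C\int_0^t\big(\|U\|_\infty\|\tu\|_2^2+\|U\|_\infty^2\|\tu\|_1\big)\,\dd s.
\]
The right side and $\|\tu(t)\|_1$ tend to zero in probability.
\end{proof}

\begin{prop}[Finite damping]
Part iii) of Theorem \ref{limits} holds.
\end{prop}

\begin{proof}
Since $d=\al_*(d-1)$, we have $\nu_\de(|\zeta|>r)\to\kappa r^{-\al_*}$ and
$\nu_\de(|\zeta|>r)\le Cr^{-\al_*}$ for all $r>0$. As $\al_*<2$, (\ref{V3}) shows that $V_\de$
is bounded. Let
\[
K_R=\{\tau\le R,\;|\eta|\le R,\;R^{-1}\le|\zeta|\le R\}.
\]
Then (\ref{what}) and the estimates following it give
\begin{equation}\label{tight}
\lim_{R\to\infty}\limsup_{\de\to0}\int_{K_R^c}\hat w_\zeta^2\,\dd\tau\,\dd\eta\,\nu_\de(\dd\zeta)=0.
\end{equation}
Similarly $0<\mu<\infty$, because $0<\Psi_\zeta\le1$ and $0\le\Phi_\zeta\le\Theta$ for $\zeta>0$.

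The difference $v=u-\tu$ is bounded by $e^{a_+T}\|u_0\|_\infty$, and it solves
\[
\partial_tv=\Delta v+S,\qquad S=av-v^3-3\tu v^2-3\tu^2v,\qquad\sup_{t,x}\EE|S|\le C.
\]
Hence the functions $\bar v=\EE v$ are bounded and equicontinuous on $[0,T]\times\TT^d$. Given
$(t,x)$, we parametrize points by $j=(t-\de^2\tau,\,x-\de\eta,\,\de^{d-1}\zeta)$, so that
$\Pi(\dd j)=\de^2\,\dd\tau\,\dd\eta\,\nu_\de(\dd\zeta)$.

\paragraph{Claim 1:} $\sup_{t,x}\EE|v-\bar v|\to0$.

\medskip\noindent Fix $\vartheta>0$. For $t\ge\vartheta$, the variable $v(t,x)$ differs in
mean by at most $C\vartheta$ from $P_\vartheta v(t-\vartheta)(x)$. The variance of the latter
tends to zero uniformly, by (\ref{conc}) for $u$ and $\tu$. For $t<\vartheta$ compare with
$P_tu_0(x)$ instead. Now let $\vartheta\to0$.

\paragraph{Claim 2:} $\sup_{t,x}\EE|\tu|\to0$.

\medskip\noindent The variable $\arctan\tu(t,x)$ has mean zero. By Proposition \ref{LP} its
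variance is at most $C\int\min\{\de^2,\hat w_\zeta^2\}\,\dd\tau\,\dd\eta\,\dd\nu_\de$. This
tends to zero by (\ref{tight}). The claim follows since $\EE\tu^2$ is bounded.

\paragraph{Claim 3:} $\EE[3\tu^2v](t,x)-\kappa\mu\,\bar v(t,x)\to0$ for all $t>0$ and $x$.

\medskip\noindent We apply Proposition \ref{LP} to $\tu$ and $\tu v$, evaluated at $(t,x)$:
\begin{equation}\label{cov}
\EE[\tu^2v]=\int\EE\Big[\EE[D_j\tu\,|\,\fF_{s-}]\,\big(v^jD_j\tu+\tu D_jv\big)\Big]\,\Pi(\dd j).
\end{equation}
Both $|D_j\tu|$ and $|D_jv|$ are at most $C\hat w_\zeta/\de$. So the term with $\tu D_jv$ is
bounded by $CV_\de\,\EE|\tu|\to0$. In the other term, (\ref{tight}) allows us to restrict the
integral to $K_R$.

For such $j=(s,y,z)$, regard $\omega=\de D_j\tu$, $Y=\de\tu$ and $v^j$ as functions of
$(\tau',\eta')\in[0,\tau]\times\RR^d$, by evaluating them at $(s+\de^2\tau',y+\de\eta')$. They
satisfy
\begin{align*}
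(\partial_{\tau'}-\Delta)\,\omega&=-\omega^3-3Y\omega^2-3Y^2\omega+a\de^2\omega,\\
(\partial_{\tau'}-\Delta)\,v^j&=-3(Y+\omega)^2v^j-3\de(Y+\omega)(v^j)^2+\de^2\big(av^j-(v^j)^3\big).
\end{align*}
Here $\omega$ and $v^j$ are bounded by a constant depending on $R$, and $\EE Y^2\le C\de^2$.
The limits below are locally uniform in $(\tau',\eta')$ and uniform over $K_R$.

The initial value of $\omega$ is $\zeta\rho$, together with periodic copies at distance at
least $1/\de$. The difference $\omega-\Phi_\zeta$ solves a linear heat equation with a
nonnegative potential, and with a source of mean absolute value $O(\de)$. Duhamel's formula
gives $\EE|\omega-\Phi_\zeta|\to0$.

Therefore $(\partial_{\tau'}-\Delta+3\Phi_\zeta^2)v^j$ is bounded in mean and tends to zero in
mean. The initial value of $v^j$ is $v(s,y+\de\eta')$. By Claim 1 and equicontinuity, it is
close in mean to the constant $\bar v(t,x)$. A second use of Duhamel's formula gives
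$\EE|v^j-\bar v(t,x)\Psi_\zeta|\to0$.

The contribution of $K_R$ to (\ref{cov}) is thus
\[
\bar v(t,x)\int_{K_R}\Phi_\zeta^2\Psi_\zeta\,\dd\tau\,\dd\eta\,\nu_\de(\dd\zeta)+o(1).
\]
The integrand is continuous and even in $\zeta$. Letting $\de\to0$ and then $R\to\infty$, the
integral tends to $\kappa\mu/3$. This proves Claim 3.

\medskip
Claims 1--3 show that $\EE S-(a-\kappa\mu)\bar v+\bar v^3\to0$ pointwise and boundedly. So
every uniform limit point of $\bar v$ is a bounded mild solution of (\ref{damped}). That
solution is unique, and Claims 1 and 2 transfer the convergence from $\bar v$ to $u=v+\tu$.
\end{proof}

\begin{prop}[Infinite damping]
Part iv) of Theorem \ref{limits} holds.
\end{prop}

\begin{proof}
Put $\lambda=\max\{\de^{d+2}\nu(|z|>\de^{d-1}),\,\sigma^2\de^{4-d}\}\wedge1$. By assumption
$\lambda/\de^2\to\infty$. Let $\xi$ be a Brownian motion with generator $\Delta$, and write
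$E_x$ for the expectation over $\xi$ started at $x$. Define the killing probability
\[
k(x)=1-E_x\exp\Big(-\tfrac34\int_0^{\de^2}u(s,\xi_s)^2\,\dd s\Big).
\]

\paragraph{Claim 1:} $\EE k(x)\ge c\lambda$, uniformly in $x$ and in the initial value of $u$.

\medskip\noindent We work in the variables (\ref{micro}), centered at $x$, and write $u$ for
$\de u$. The exponent in $k$ keeps its form, with time interval $[0,1]$. We use one of two
reflections, each of which preserves the law of the noise.

If the first term in the definition of $\lambda$ is the larger one, we flip the sign of the
first jump with $|\zeta|>1$ in $[\frac14,\frac12]\times B(0,1)$. Such a jump exists with
probability at least $c\lambda$. Otherwise we flip the Gaussian coordinate along
$\ind_{[1/4,1/2]}\otimes\rho$. In both cases the two forcings differ by
$2\gamma H$ with
\[
H=\pi(\dd\tau)\,\chi(\eta)\,\dd\eta.
\]
Here $\pi$ is a probability measure on $[\frac14,\frac12]$, and $\chi\le C$ is a probability
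density on $B(0,2)$. In the first case $\gamma=|\zeta|>1$ if the jump exists, and $\gamma=0$
if not. In the second case $\gamma$ is $c\sigma\de^{(4-d)/2}$ times the modulus of a standard
normal variable. Either way $\EE[\gamma^2\wedge1]\ge c\lambda$.

Let $u_1\ge u_2$ be the two solutions, $k_1,k_2$ their killing probabilities, and
$M=u_1^2+u_2^2$. Let $\phi$ solve
\[
\partial_\tau\phi=\Delta\phi-\tfrac32M\phi+H,\qquad\phi(0)=0.
\]
By (\ref{diff}) and (\ref{Q}) we have $u_1-u_2\ge2\gamma e^{-|a|\de^2}\phi$. Hence
$M\ge\gamma^2\phi^2$ for small $\de$, and the mass lost by $\phi$ satisfies
\[
\ell:=1-\int\phi(1)\,\dd\eta=\tfrac32\int_0^1\!\!\int M\phi\;\ge\;\gamma^2\int_0^1\!\!\int\phi^3 .
\]
Suppose $\ell\le\frac12$. Then $\phi(\tau)$ has mass at least $\frac12$ for
$\tau\in[\frac12,1]$. It lies below the solution of the heat equation with source $H$, so a
ball of fixed radius carries mass at least $\frac14$. This gives $\int\phi(\tau)^3\ge c$.
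We conclude that $\ell\ge c(\gamma^2\wedge1)$ in all cases.

On the other hand $\chi\le Cq_\tau$ for $\tau\in[\frac14,\frac12]$. The Feynman-Kac formula and
the Markov property of $\xi$ give
\[
\ell\le C\,E_0\Big[1-\exp\Big(-\tfrac32\int_0^1M(\tau,\xi_\tau)\,\dd\tau\Big)\Big]\le C(k_1+k_2).
\]
Since $\EE[k_1+k_2]=2\,\EE k$, Claim 1 follows.

\paragraph{Claim 2:} Fix $s<t$ and let $\psi_s$ solve
$\partial_t\psi=\Delta\psi-\frac34u^2\psi$ with $\psi(s)=1$. Then $\EE\|\psi_s(t)\|_1\to0$.

\medskip\noindent During an interval $[t',t'+\de^2]$ the mass of $\psi_s$ decreases by
$\int\psi_s(t',x)k(x)\,\dd x$, where $k$ is the killing probability for that interval.
Conditioning on the past, Claim 1 gives
$\EE\|\psi_s(t)\|_1\le(1-c\lambda)^{\lfloor(t-s)/\de^2\rfloor}\to0$.

\medskip
We now estimate the mean and the variance of $\langle u(t),\ph\rangle$. The solution $u'$ with
the same noise and initial value zero has mean zero by symmetry. By (\ref{diff}) and
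(\ref{Q}), $|u-u'|\le C\|u_0\|_\infty\psi_0$. So the mean tends to zero by Claim 2.

Since $W$ and $N$ are independent, the variance is at most the sum of the expected conditional
variances given $W$ and given $N$. The first tends to zero by (\ref{conc}). For the second, let
$J$ be the propagator of $\Delta+a-3u^2$. The derivative of $\langle u(t),\ph\rangle$ in a
Cameron-Martin direction $g$ is $\sigma\int_0^t\langle\rho_\de*g(s),J(t,s)^*\ph\rangle\,\dd s$.
Moreover
\[
\|J(t,s)^*\ph\|_2^2\le C\|\ph\|_\infty^2\,\|J(t,s)1\|_1\le C\|\ph\|_\infty^2\,\|\psi_s(t)\|_1 .
\]
The Gaussian Poincar\'e inequality therefore bounds the second term by
$C\|\ph\|_\infty^2\int_0^t\EE\|\psi_s(t)\|_1\,\dd s$, which tends to zero by Claim 2.
\end{proof}

\end{document}
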